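# Solving the Poincaré Constraints on Massive Celestial Three-Point Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poincaré Ward identities for celestial three-point amplitudes with two or three massive legs are solved for arbitrary spins and all non-degenerate masses. A polynomial bound in the conformal dimensions leaves one solution per helicity configuration when a decay is kinematically allowed, and no solution otherwise. The surviving solutions are exactly the transforms of momentum space amplitudes, and all of them are obtained as explicit finite sums. For three massive legs the unrestricted meromorphic solution is found as well. It is bilinear in Gauss hypergeometric functions and contains four periodic functions per helicity configuration.

## 1 Introduction

Pasterski, Shao and Strominger [1,2] showed that four-dimensional scattering amplitudes can be rewritten as conformal correlators on the celestial sphere. Translations act on these correlators by shifting conformal dimensions [3]. Law and Zlotnikov found the translation generator for massive scalars [4] and for massive bosons of any spin [5], and Narayanan treated fermions [6]. At three points the resulting constraints are recurrence relations. With one massive leg they were solved in [4,5], in agreement with the direct calculation of [7]. With two or three massive legs they were left unsolved in general, and [4] suggested that the latter case might involve ${}_3F_2$ functions.

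Later progress came from evaluating scalar amplitudes directly. A position space calculation was given in [8]. Liu and Ma [9] obtained a ${}_2F_1$ for two massive legs and a triple Mellin–Barnes integral for three. Moschella, Sleight and Taronna [10] expressed the latter amplitude through Appell $F_4$ series in any dimension. These results supply one solution of the scalar recurrences and leave two questions open:

- How many solutions are there, and what singles out the physical ones?
- What are the solutions when the massive legs carry spin?

We answer both. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and

$$\beta_k=\tfrac12(\Delta_i+\Delta_j-\Delta_k),\qquad B=\sum_k\beta_k,\qquad \Lambda=(m_3^2-m_1^2-m_2^2)^2-4m_1^2m_2^2 .$$

We assume that at least two legs are massive and that $\Lambda\neq0$, and we work at separated points. For spins $s_i$, let $N$ be the number of triples $\sigma_i\in\{-s_i,\dots,s_i\}$ with $\sum_i\sigma_i=0$. For a massless leg, $\sigma_i$ is fixed to its helicity.

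Call a solution *tempered* if its coefficients are holomorphic in some tube $\operatorname{Re}\beta_k>b$ and polynomially bounded in $\operatorname{Im}\beta$, locally uniformly in $\operatorname{Re}\beta$. Any integral transform that converges absolutely in such a tube has this property.

**Tempered solutions.** Suppose that one particle is incoming and two are outgoing, or the reverse, and that the mass of the single particle exceeds the sum of the other two. Then the tempered solutions form a complex vector space of dimension exactly $N$, and each is the transform of a momentum space amplitude. In every other case the only tempered solution is zero.

**Meromorphic solutions.** For three massive legs, with any assignment of incoming and outgoing particles, the meromorphic solutions form a space of dimension exactly $4N$ over the field of meromorphic functions with period one in each $\beta_k$.

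**Closed form.** For three scalars with $m_3>m_1+m_2$ the tempered coefficient is

$$C=\frac{\pi^2\,\Gamma(B-1)^2\,m_3^{2B-4}}{\prod_i\Gamma(\Delta_i)\,m_i^{\Delta_i}}\Big[\psi_1(x_+)\psi_2(x_-)-\psi_1(x_-)\psi_2(x_+)\Big],\qquad x_\pm=\frac{m_3^2+m_1^2-m_2^2\pm\sqrt\Lambda}{2m_3^2},\tag{1.1}$$

where

$$\psi_1(x)=\int_0^x d\ell\,(1-\ell)^{\beta_1-1}\ell^{\beta_2-1}(x-\ell)^{\beta_3-1}=\frac{\Gamma(\beta_2)\Gamma(\beta_3)}{\Gamma(\Delta_1)}\,x^{\Delta_1-1}\,{}_2F_1(1-\beta_1,\beta_2;\Delta_1;x),$$

and $\psi_2(x)$ is $\psi_1(1-x)$ with the labels 1 and 2 exchanged. Every spinning amplitude follows from the scalar coefficient through the explicit finite formulas (5.5) or (5.6), and (2.2).

The new results are the two classifications and the amplitudes for general spin. The value of the scalar amplitude is known in other forms [9,10]. Its factorization in (1.1) is of the kind found by Bailey for $F_4$ [11] and familiar from two-dimensional momentum space correlators [12]. We also borrow the reading of the conformal basis as a radial Mellin transform [13], chiral spinors for massive states [14], and the weight-shifting idea [15].

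Sections 2 and 3 fix conventions and generators. Section 4 treats scalars, section 5 adds spin, and section 6 contains a discussion. Appendix A evaluates the scalar amplitudes, and appendix B finds all meromorphic solutions.

## 2 Formalism and conventions

We use mostly plus signature and the null vector $q(w,\bar w)=(1+w\bar w,\;w+\bar w,\;i(\bar w-w),\;1-w\bar w)$. A massive leg has momentum $p_i=\mu_i\hat p_i$, where $\hat p_i$ lies on the unit hyperboloid $H_3$, $\mu_i=\epsilon_im_i$, and $\epsilon_i=\pm1$ distinguishes outgoing from incoming. A massless leg is always labeled 3 and has $p_3=\epsilon_3\omega_3q_3$.

Let $V_s$ be the Lorentz representation $(s,0)$, realized on polynomials of degree at most $2s$ in a variable $\xi$. A momentum space amplitude $\mathcal A(p_i;\xi_i)$ takes values in $\mathsf V=V_{s_1}\otimes V_{s_2}\otimes V_{s_3}$ [14]. We take $\sum s_i$ to be an integer, since otherwise there are no invariants. Transforming with the scalar kernel gives

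$$\mathbf A_\Delta(w_i;\xi_i)=\int\prod_i\frac{d^3\hat p_i}{\hat p_i^0}\,(-q_i\cdot\hat p_i)^{-\Delta_i}\;\mathcal A(p_i;\xi_i)\,\delta^4\Big(\sum_ip_i\Big).\tag{2.1}$$

For a massless leg the integral is replaced by $\int_0^\infty d\omega_3\,\omega_3^{\Delta_3-1}$.

**Massive primaries.** The primary of spin $J\in\{-s,\dots,s\}$ and dimension $\Delta+J$ is extracted on each massive leg by the Rankin–Cohen bracket

$$A^J_{\Delta+J}=\sum_{r=0}^n\binom nr\frac{(2s-r)!}{(2s)!\,(\Delta)_{n-r}}\;\partial_w^{\,n-r}\partial_\xi^{\,r}\,\mathbf A_\Delta\Big|_{\xi=w},\qquad n=s+J.\tag{2.2}$$

Indeed, by the binomial theorem, (2.2) maps $(-q\cdot\hat p)^{-\Delta}(\xi-\zeta)^{2s}$ to

$$(w-\zeta)^{s-J}\big(-\hat p\cdot q(\zeta,\bar w)\big)^{s+J}(-q\cdot\hat p)^{-\Delta-J-s}.$$

This is the spinning bulk-to-boundary kernel, which covariance fixes up to normalization.

In terms of the Taylor coefficients of $\mathbf A$ at $\xi=w$, the system (2.2) is triangular. By the Chu–Vandermonde identity, its diagonal entries are non-zero multiples of $(\Delta-2s+n-1)_n/(\Delta)_n$. It is therefore invertible, with coefficients rational in $\Delta$. Hence $\mathbf A$ carries the same information as the multiplet of primaries, and one is tempered or meromorphic exactly when the other is.

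**Massless primaries.** For helicity $J_3=s_3\ge0$ we set $\mathbf A_{\Delta_3}=(\xi_3-w_3)^{2s_3}A^{J_3}_{\Delta_3+s_3}$. Such a leg is thus a scalar leg with values in $V_{s_3}$, subject to divisibility by $(\xi_3-w_3)^{2s_3}$. Negative helicity follows by the reflection $w\leftrightarrow\bar w$.

## 3 Poincaré generators and algebra

Extend $\mathbf A_\Delta$ to the cone $Q=\omega q$ as a homogeneous function of degree $-\Delta$. The massive scalar generator of [4] is then

$$P^\mu\mathbf A_\Delta=m\left[\frac{\Delta\,Q^\mu\mathbf A_{\Delta+1}}{2(\Delta-1)}-\frac{\mathcal D^\mu\mathbf A_{\Delta-1}}{(\Delta-1)^2}\right],\qquad \mathcal D^\mu=(1+Q\cdot\partial)\partial^\mu-\tfrac12Q^\mu\partial^2,\tag{3.1}$$

where $\mathcal D$ is the Bargmann–Todorov operator, which is intrinsic to the cone [16]. Direct differentiation shows that (3.1) multiplies the kernel $(-Q\cdot\hat p)^{-\Delta}$ by $m\hat p^\mu$.

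Operator identities may be checked on this kernel. To see this, put $\rho=-q\cdot\hat p$. The functions $\rho,\partial_w\rho,\partial_{\bar w}\rho$ are coordinates on $H_3$. The term of $\partial_w^a\partial_{\bar w}^b\rho^{-\Delta}$ of highest degree in the last two is $(\Delta)_a(\Delta)_b\,\rho^{-\Delta-a-b}(-\partial_w\rho)^a(-\partial_{\bar w}\rho)^b$. So all derivatives and shifts of the kernel are linearly independent for generic $\Delta$.

It follows that $P^\mu$ is a Lorentz vector with commuting components, and that

$$P^2=-m^2,\qquad \varepsilon_{\mu\nu\rho\sigma}P^\nu M^{\rho\sigma}=0,\tag{3.2}$$

where $M^{\rho\sigma}$ is the Lorentz generator of a scalar leg. The massless generator $P^\mu=Q^\mu e^{\partial_\Delta}$ of [3] obeys the same relations with $m=0$.

The spinning generators of [5,6] are defined by the same multiplication property. Under (2.2) they therefore become (3.1), with $\xi$ a spectator. The Ward identities say that $\mathbf A$ is Lorentz invariant and that $\sum_i\epsilon_iP_i^\mu\mathbf A=0$.

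## 4 Poincaré constraints on scalar three-point structures

### 4.1 Three massive legs

**Lorentz invariance constraints.** At separated points $A=C(\Delta)\prod_k|w_{ij}|^{-2\beta_k}$. Define

$$u_k=-2Q_i\cdot Q_j=4\omega_i\omega_j|w_{ij}|^2,\qquad u^{-\beta}=\prod_ku_k^{-\beta_k},\qquad M=4^B\,C\prod_i\Gamma(\Delta_i).$$

The homogeneous extension of $A\prod_i\Gamma(\Delta_i)$ is then $Mu^{-\beta}$.

**Global translation invariance constraints.** Differentiation gives

$$\mathcal D_1u^{-\beta}=2\left[\beta_2\beta_3\frac{u_1}{u_2u_3}Q_1-(\beta_2+\beta_3)\Big(\frac{\beta_3}{u_3}Q_2+\frac{\beta_2}{u_2}Q_3\Big)\right]u^{-\beta}.$$

The $Q_i$ are linearly independent, so the coefficient of each must vanish in the Ward identity. Let $\gamma_k=\beta_k-1$, and let $S_k$ shift $\beta_k$ by one. The coefficient of $Q_1$, taken at dimensions $(\Delta_1-1,\Delta_2,\Delta_3)$, yields

$$-\frac{\mu_1}{4}M=\Big[(\gamma_2+\gamma_3)\big(\mu_3\gamma_2S_2^{-1}+\mu_2\gamma_3S_3^{-1}\big)-\mu_1\gamma_2\gamma_3S_1S_2^{-1}S_3^{-1}\Big]M.\tag{4.1}$$

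Together with its cyclic images, this is equivalent to the four-term recurrences of [4]. Appendix B shows that the meromorphic solutions have dimension four over periodic functions. Here we determine the tempered ones.

**From recurrences to wave equations.** Fix the points so that $u_k=\omega_i\omega_j$, and define

$$\varphi=\int\frac{d^3\beta}{(2\pi i)^3}\,M(\beta)\,u^{-\beta},\tag{4.2}$$

with vertical contours far to the right. By Stirling's formula, $|M|$ is bounded by a polynomial times $\exp(-\frac\pi2\sum_i|\operatorname{Im}\Delta_i|)$. Hence $\varphi$ is holomorphic on $\Omega=\{\operatorname{Re}\omega_i>0\}$, determines $M$, and tends to zero along every ray $\tau\omega$ as $\tau\to+\infty$. The $u_k$ are local coordinates on $\Omega$.

Under (4.2), multiplication by $u_k$ corresponds to $S_k$, and $\partial_{u_k}$ to $-\gamma_kS_k^{-1}$. With $t_k=u_k/(\mu_i\mu_j)$ and $\partial_k=\partial/\partial t_k$, equation (4.1) becomes

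$$4\big[(t_2\partial_2+t_3\partial_3+2)(\partial_2+\partial_3)-t_1\partial_2\partial_3\big]\varphi=-m_1^2\varphi .$$

Regard $\varphi$ locally as a function of three complex four-vectors through $t_k=(Y_i-Y_j)^2$. The operator on the left is then the d'Alembertian in $Y_1$. So the Ward identities are the three Klein–Gordon equations $\partial_{Y_i}^2\varphi=-m_i^2\varphi$.

**Local solutions.** For any masses, the $x_\pm$ of (1.1) obey $x_+x_-=m_1^2/m_3^2$ and $(1-x_+)(1-x_-)=m_2^2/m_3^2$. We can therefore define complex rapidities by

$$\mu_1e^{\pm\eta_1}=-\mu_3x_\pm,\qquad \mu_2e^{\pm\eta_2}=-\mu_3(1-x_\pm),\qquad \eta_3=0.\tag{4.3}$$

They satisfy $\sum_i\mu_ie^{\pm\eta_i}=0$, and the three numbers $e^{2\eta_i}$ are distinct because $\Lambda\ne0$.

Put $U=\sum_i\mu_ie^{\eta_i}Y_i$ and $V=\sum_i\mu_ie^{-\eta_i}Y_i$. Since $\partial_{Y_i}=\mu_i(e^{\eta_i}\partial_U+e^{-\eta_i}\partial_V)$, the wave equations are equivalent to

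$$\partial_U^2\varphi=\partial_V^2\varphi=0,\qquad 2\,\partial_U\cdot\partial_V\,\varphi=-\varphi.\tag{4.4}$$

The Lorentz invariants are three independent linear forms in $u$:

$$X=-U^2=\sum_ke^{\eta_i+\eta_j}u_k,\quad Z=-V^2=\sum_ke^{-\eta_i-\eta_j}u_k,\quad W=-U\cdot V=\sum_k\cosh(\eta_i-\eta_j)\,u_k .$$

Contracting $(U\wedge\partial_U+V\wedge\partial_V)_{\mu\nu}\,\varphi=0$ with $\partial_U^\mu\partial_V^\nu$ gives

$$\big[(U\cdot\partial_U-V\cdot\partial_V)\,\partial_U\cdot\partial_V-(U\cdot\partial_V)\,\partial_U^2+(V\cdot\partial_U)\,\partial_V^2\big]\varphi=0 .$$

By (4.4) this reduces to $(X\partial_X-Z\partial_Z)\varphi=0$. Locally, then, $\varphi$ depends only on $r_\pm=W\pm\sqrt{W^2-XZ}$. With $\chi=(r_+-r_-)\varphi$ and $\partial_\pm=\partial/\partial r_\pm$, the chain rule gives

$$-\partial_U^2\varphi=(4X\partial_X^2+4W\partial_X\partial_W+Z\partial_W^2+8\partial_X)\varphi=\frac{4Z\,\partial_+\partial_-\chi}{r_+-r_-},$$

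$$-\partial_U\cdot\partial_V\varphi=(4W\partial_X\partial_Z+2X\partial_X\partial_W+2Z\partial_Z\partial_W+W\partial_W^2+4\partial_W)\varphi=\frac{2(\partial_+r_+\partial_++\partial_-r_-\partial_-)\chi}{r_+-r_-}.$$

The first equation separates the variables. The second becomes Bessel's equation once a separation constant is absorbed. Near any point with $XZ(W^2-XZ)\neq0$ we obtain

$$\varphi=\frac{g_+(r_+)-g_-(r_-)}{r_+-r_-},\qquad g_\pm(r)\in\operatorname{span}\{I_0(\sqrt r),K_0(\sqrt r)\},\tag{4.5}$$

with uniquely determined $g_\pm$. This representation continues analytically along paths through such points, which form a connected set. At a point with $0<\operatorname{Re}\sqrt{r_-}<\operatorname{Re}\sqrt{r_+}$, decay along the ray excludes $I_0$ from both $g_+$ and $g_-$.

**There is at most one tempered solution.** The discriminant $W^2-XZ$ is proportional to $\sum t_k^2-2\sum t_it_j$, and $t_k\propto\mu_k/\omega_k$. It therefore vanishes where

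$$\sqrt{\mu_1/\omega_1}\pm\sqrt{\mu_2/\omega_2}\pm\sqrt{\mu_3/\omega_3}=0 .$$

Two of the $\mu_i$ have the same sign. The difference of the corresponding square roots takes all small complex values on $\Omega$, so this equation has solutions in $\Omega$. They form an open piece of the cone $W^2=XZ$, and we choose one, $\omega_*$, with $r_*=W\notin(-\infty,0]$.

Near $\omega_*$ the function $\chi$ is holomorphic in $r_\pm$ and vanishes at $r_+=r_-$. Hence $g_+=g_-=g$ there, and $\varphi(\tau\omega_*)=g'(\tau^2r_*)$. Decay as $\tau\to\infty$ forces $g\propto K_0(\sqrt r)$. This fixes $\varphi$, and hence $C$, up to one constant.

**Only decays admit a tempered solution.** Suppose the $e^{\eta_i}$ are not all positive, so that they do not share a common phase. Two open half-planes through the origin with different directions add up to $\mathbb C$. Therefore

$$X=\omega_1\omega_2\omega_3\,e^{\eta_1+\eta_2+\eta_3}\sum_k\frac{e^{-\eta_k}}{\omega_k}$$

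vanishes somewhere in $\Omega$. Choose such a point with $Z\neq0$ and $W\notin(-\infty,0]$.

One root, which we call $r_-$, vanishes at this point. Since $\varphi$ is bounded nearby, $g_-$ contains no $K_0$. Decay along the ray through a generic nearby point shows that $g_-$ contains no $I_0$ either. So $g_-=0$. Continuing to the neighborhood of $\omega_*$, where $g_+=g_-$, we find $\varphi=0$.

If all $e^{\eta_i}$ are positive, the real vectors $\hat p_i=(\cosh\eta_i,0,0,\sinh\eta_i)$ conserve momentum. For $\Lambda\ne0$ this is a decay above threshold. Appendix A shows that the transform of $\delta^4(\sum p_i)$ is then a non-zero tempered solution, equal to (1.1).

### 4.2 One massless, two massive legs

Now let $M=4^B\Gamma(\Delta_1)\Gamma(\Delta_2)C$ and $\kappa=m_2^2-m_1^2\ne0$. The coefficients of $Q_1$ and $Q_2$ give (4.1) and its $1\leftrightarrow2$ image, with $\mu_3=0$. The coefficient of $Q_3$ gives

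$$\big(\tfrac12\epsilon_3+\mu_1\gamma_2S_2^{-1}+\mu_2\gamma_1S_1^{-1}\big)M=0 .$$

The integral (4.2) now defines a distribution on $u_k>0$. After multiplication by powers of the $u_k$ it is tempered in $\log u_k$. After smearing in $\omega_3$ it is holomorphic for $\operatorname{Re}\omega_{1,2}>0$. Put

$$t=\frac{u_3}{\mu_1\mu_2},\qquad a_1=-\frac{\epsilon_3u_2}{2\mu_1},\qquad a_2=-\frac{\epsilon_3u_1}{2\mu_2},\qquad a=a_1-a_2 .$$

The three constraints become

$$4(t\partial_t+a\partial_{a_1}+2)\partial_t\varphi=-m_1^2\varphi,\quad 4(t\partial_t-a\partial_{a_2}+2)\partial_t\varphi=-m_2^2\varphi,\quad(\partial_{a_1}+\partial_{a_2}+1)\varphi=0 .$$

Subtracting the first two and using the third gives $4a\,\partial_t\varphi=-\kappa\varphi$. Substituting back determines all first derivatives of $\varphi$. On each component of $a\neq0$ we find

$$\varphi=\frac ca\exp\left[-\frac{\kappa t}{4a}+\frac{m_1^2a_1-m_2^2a_2}{\kappa}\right].\tag{4.6}$$

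If $\epsilon_1=\epsilon_2$, then $a\propto\omega_3(\omega_1/m_1-\omega_2/m_2)$ takes both signs. For one sign (4.6) grows exponentially in $u_3$, so $c=0$ there. Holomorphy in $\omega_{1,2}$ then gives $\varphi=0$ everywhere.

If $\epsilon_1=-\epsilon_2$, then $a$ never vanishes, and the exponent has the sign of $-\epsilon_1\epsilon_3\kappa$. A non-zero tempered solution requires $\epsilon_1\epsilon_3\kappa>0$, which is the condition for a decay, and it is unique up to scale. For $m_2>m_1$ it is the amplitude of Liu and Ma [9] (see appendix A):

$$C=\frac{\pi\,\kappa^{\Delta_3-1}\,m_2^{\Delta_2-2}}{2^{\Delta_3}\,m_1^{\Delta_2+\Delta_3}}\;\Gamma(B-1)\prod_i\frac{\Gamma(\beta_i)}{\Gamma(\Delta_i)}\;{}_2F_1\Big(\beta_1,B-1;\Delta_3;-\frac{\kappa}{m_1^2}\Big).\tag{4.7}$$

## 5 Poincaré constraints on three-point structures with spin

### 5.1 Reduction to scalars

Write $q(\xi,\bar w)=e+\bar w\,e'$. The vectors $e,e'$ are linear in $\xi$ and span a totally null plane. The self-dual part of a bivector $v\wedge v'$ is the following element of $V_1$:

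$$F_\xi(v,v')=(v\cdot e')(v'\cdot e)-(v\cdot e)(v'\cdot e').$$

As a quadratic in $\xi$ it has discriminant $4[(v\cdot v')^2-v^2v'^2]$. On the null vectors it takes the values

$$F_\xi(Q_i,Q_j)=u_k\,\Xi_k,\qquad \Xi_k=\frac{(\xi-w_i)(\xi-w_j)}{w_{ij}}.\tag{5.1}$$

Let $p_i$ also denote the operator $\epsilon_iP_i$, and set $F(\xi)=F_\xi(p_1,p_2)$. The $p_i$ commute, so they preserve the space of families annihilated by the total momentum. On that space $F=F_\xi(p_2,p_3)=F_\xi(p_3,p_1)$, and the discriminant of $F$ is the number $\Lambda$.

**Three massive legs.** Decompose $\mathsf V$ into irreducible summands $V_L$. Each $L$ is an integer, so each summand has one vector of weight zero, and there are $N$ summands. It suffices to consider a solution $\mathbf A(\xi)$ with values in a single $V_L$.

Lorentz invariance reads $(\sum_iM_i+\Sigma)^{\rho\sigma}\mathbf A=0$, where $\Sigma$ acts on $V_L$. Contract this equation with $\varepsilon_{\mu\nu\rho\sigma}p_1^\mu p_2^\nu$. The terms with $M_1$ and $M_2$ vanish by (3.2). The operator $M_3$ commutes with $p_1\wedge p_2$, which equals $p_2\wedge p_3$ on $\mathbf A$, so its term vanishes too. Since $\Sigma$ is self-dual, what remains is

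$$\widehat F\mathbf A=0,\qquad \widehat F=F(\xi)\,\partial_\xi-L\,F'(\xi).\tag{5.2}$$

Consider first a numerical quadratic $F$ of discriminant $\Lambda\neq0$. It is $SL(2,\mathbb C)$ equivalent to $\sqrt\Lambda\,\xi$. So $\widehat F$ is diagonalizable with eigenvalues $\sigma\sqrt\Lambda$, $\sigma=-L,\dots,L$, and its kernel is spanned by $F^L$. The invariant bilinear form on $V_L$ satisfies $(F^L,F^L)=c_L\Lambda^L$ with $c_L\neq0$. Two expressions for the projector on the kernel are therefore equal:

$$\prod_{\sigma=1}^L\Big(1-\frac{\widehat F^2}{\sigma^2\Lambda}\Big)=\frac{F^L\,(F^L,\,\cdot\,)}{c_L\Lambda^L}.\tag{5.3}$$

This is a polynomial identity on the irreducible quadric $\operatorname{disc}F=\Lambda$. It thus also holds when the coefficients of $F$ are our commuting operators. Applying it to (5.2) gives

$$\mathbf A=F(\xi)^L A,\qquad A=\frac{(F^L,\mathbf A)}{c_L\Lambda^L}.\tag{5.4}$$

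Here $A$ is a Lorentz scalar annihilated by the total momentum. Conversely, every scalar solution $A$ gives a solution $F^LA$, from which it is recovered by (5.4).

The two maps are finite combinations of shifts and derivatives, with coefficients rational in the individual $\Delta_i$. They preserve both temperedness and meromorphy. Each term shifts $\beta$ by integers, so they also commute with periodic functions.

The solution space is therefore $N$ copies of the scalar one, which gives the dimensions $N$, $0$ and $4N$ stated in section 1. The same argument with numerical momenta shows that the $N$ polynomials $F^L$ are a basis of momentum space amplitudes. Since $P_i$ acts by multiplication under the integral (2.1), the tempered solutions are exactly their transforms.

**One massless leg.** The argument above applies unchanged, and it remains to impose divisibility by $(\xi_3-w_3)^{2s_3}$. From $F_\xi(q_3,v)=-2(\xi-w_3)\,v\cdot q(\xi,\bar w_3)$ we get

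$$F(w_3)=0,\qquad F'(w_3)=-2p_3\cdot p_1=\kappa .$$

Consider $\widehat F_3=F(\xi_3)\partial_{\xi_3}-s_3F'(\xi_3)$. It maps $(\xi_3-w_3)^n$ to $(n-s_3)\kappa\,(\xi_3-w_3)^n$ plus a term of the next higher order, and that term is absent for $n=2s_3$. Divisibility is thus equivalent to $\widehat F_3\mathbf A=s_3\kappa\,\mathbf A$, and the same condition characterizes helicity $s_3$ in momentum space.

On the span of the structures $F^L$, which is the weight zero subspace of $\mathsf V$, the operator $\widehat F_3$ is a constant diagonalizable matrix with eigenvalues $\sigma_3\kappa$. The condition selects $\sigma_3=s_3$ and leaves exactly $N$ structures.

### 5.2 Explicit amplitudes

It remains to evaluate $F^LA$ for the tempered scalar solution. Define

$$\Phi(Y)=\int\prod_i\frac{d^3\hat p_i}{\hat p_i^0}\,\delta^4\Big(\sum_ip_i\Big)\,e^{\sum_iY_i\cdot p_i},$$

where only the massive legs are integrated and appear in the exponent. The celestial amplitude, multiplied by $\Gamma(\Delta_i)$ for each massive leg, is the Mellin transform of $\Phi$ in the $\omega_i$ at $Y_i=Q_i/\mu_i$. Inserting $F$ amounts to differentiating $\Phi$.

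**Three massive legs.** By Poincaré invariance, $\Phi$ depends only on $t_k=Y_{ij}^2$. The derivatives $e\cdot\partial_{Y_i}$ and $e'\cdot\partial_{Y_i}$ annihilate every $e\cdot Y_j$ and $e'\cdot Y_j$. Hence

$$F_\xi(\partial_{Y_1},\partial_{Y_2})^L\,\Phi=F_\xi(Y_{13},Y_{23})^L\,\big[4(\partial_1\partial_2+\partial_2\partial_3+\partial_3\partial_1)\big]^L\,\Phi .$$

By (5.1), $F_\xi(Y_{13},Y_{23})=\sum_kt_k\Xi_k$ at $Y_i=Q_i/\mu_i$. Translating back to shifts, as below (4.2), we obtain

$$F^LA=\frac{\prod_k|w_{ij}|^{-2\beta_k}}{\prod_i\Gamma(\Delta_i)}\Big(\sum_k\mu_k\Xi_kS_k\Big)^L\Big(\sum_k\mu_k\gamma_i\gamma_jS_i^{-1}S_j^{-1}\Big)^L\Big[C\prod_i\Gamma(\Delta_i)\Big],\tag{5.5}$$

with $C$ given by (1.1). The shifts act on everything to their right.

**One massless leg.** Here $\Phi$ depends on $t=Y_{12}^2$ and $a_i=Y_i\cdot p_3$. The operator $F_\xi(p_3,\partial_{Y_1})$ annihilates the $a_i$ and $F_\xi(p_3,Y_{12})$. Its $L$-th power therefore acts as $[2F_\xi(p_3,Y_{12})]^L\partial_t^L$, which gives

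$$F^LA=\frac{\prod_k|w_{ij}|^{-2\beta_k}}{\Gamma(\Delta_1)\Gamma(\Delta_2)}\,(-2\epsilon_3)^L\big(\mu_1\Xi_1S_1+\mu_2\Xi_2S_2\big)^L\big(\gamma_3S_3^{-1}\big)^L\big[C\,\Gamma(\Delta_1)\Gamma(\Delta_2)\big],\tag{5.6}$$

with $C$ given by (4.7).

To obtain the amplitude for given spins, embed (5.5) or (5.6) into $\mathsf V$ by the Clebsch–Gordan maps $V_L\to\mathsf V$. Take the combination corresponding to the desired coupling, and apply (2.2) to each massive leg. Every step is a finite sum.

## 6 Discussion

The recurrences alone do not distinguish allowed from forbidden processes, since for three massive legs they have $4N$ independent solutions in either case. Temperedness removes the periodic ambiguity noted in [4] and also restores the kinematics. The decay threshold, the absence of all-outgoing amplitudes and the number of couplings all follow without assuming a momentum space origin.

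Two checks of (1.1) use the Wronskian (B.3). First, as $\Lambda\to0$,

$$C\simeq\frac{2\pi\sqrt\Lambda}{(m_1m_2m_3)^2}\cdot\frac\pi2\,\Gamma(B-1)\prod_i\frac{\Gamma(\beta_i)}{\Gamma(\Delta_i)} .$$

This is the two-body phase space times the contact Witten diagram on $H_3$, the near-threshold form found in [1].

Second, the ratio of $C$ to that Witten coefficient is a mass-dependent constant times the bracket in (1.1), divided by the geometric mean of the Wronskians at $x_\pm$. This is the Cauchy kernel of the hypergeometric equation in normal form, and it depends on the dimensions only through $(\Delta_i-1)^2$. Shadow symmetry therefore holds, although it was never imposed.

We have not treated degenerate masses $\Lambda=0$, where (5.3) fails, or terms supported at coincident points. The differential-recurrence equations of [4] for massive four-point structures are also outside the scope of this work.

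## Appendix A Scalar amplitudes mapped to the celestial sphere

**Three massive legs.** Take $\epsilon_1=\epsilon_2=-\epsilon_3$ and $m_3>m_1+m_2$. Momentum conservation fixes the hyperbolic distances between the $\hat p_i$, so the ratios $q_i\cdot\hat p_i/q_i\cdot\hat p_3$ are bounded above and below. The integral (2.1) with $\mathcal A=1$ is thus dominated by a contact Witten diagram. It converges absolutely for $\operatorname{Re}\beta_k>0$ and $\operatorname{Re}B>1$, and so is tempered. Polynomial insertions only shift this region, because $\hat p_3^0$ is bounded by a multiple of $-(q_1+q_2)\cdot\hat p_3$.

Changing variables from $\omega$ to $u$ gives $M=\frac12\int d^3u\,u^{\beta-1}\Phi$, so $\Phi=2\varphi$. For $u_k>0$ the vectors $U,V$ are timelike and not parallel, which implies $r_+>r_->0$. By (4.5) and decay, $g_\pm$ are multiples of $K_0(\sqrt r)$.

To fix them, let $Y_1\to Y_2$, so that $r_\pm\to r$. The exponent in $\Phi$ then involves only $\hat p_3$. Integrating over $\hat p_1,\hat p_2$ gives the phase space $2\pi\sqrt\Lambda/(m_1m_2m_3)^2$, and integrating over $\hat p_3$ gives $4\pi K_1(\sqrt r)/\sqrt r$. This finite limit forces $g_+=g_-$ and fixes the constant:

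$$\Phi=\frac{16\pi^2\sqrt\Lambda}{(m_1m_2m_3)^2}\;\frac{K_0(\sqrt{r_-})-K_0(\sqrt{r_+})}{r_+-r_-}.$$

This is a continuation of the three-point singular function of Källén and Wightman [17].

Write the last fraction as $\int_0^\infty dr\,K_0(\sqrt r)\operatorname{sgn}(W-r)\,\delta(r^2-2Wr+XZ)$ and rescale $u\to ru$. Using $\int_0^\infty dr\,r^{B-2}K_0(\sqrt r)=4^B\Gamma(B-1)^2/8$, we find

$$C=\frac{\pi^2\sqrt\Lambda\;\Gamma(B-1)^2}{(m_1m_2m_3)^2\prod_i\Gamma(\Delta_i)}\int_{u_k>0}d^3u\;u^{\beta-1}\operatorname{sgn}(W-1)\,\delta(1-2W+XZ).\tag{A.1}$$

The quadric $2W=1+XZ$ is parametrized bijectively by two independent real numbers $\ell,\bar\ell$:

$$u_1=\frac{m_3}{m_2}(1-\ell)(1-\bar\ell),\qquad u_2=\frac{m_3}{m_1}\,\ell\bar\ell,\qquad u_3=-\frac{m_3^2}{m_1m_2}(\ell-x_+)(\bar\ell-x_-).$$

Indeed, with $d=x_+-x_-=\sqrt\Lambda/m_3^2$, substitution into the linear forms $X,Z,W$ gives

$$X=1+\frac{d\,(\bar\ell-x_-)}{x_-(1-x_-)},\qquad Z=1-\frac{d\,(\ell-x_+)}{x_+(1-x_+)},\qquad 2W-X-Z=\frac{d^2m_3^2}{m_1m_2}u_3=(X-1)(Z-1).$$

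The Jacobians are $|\partial(X,Z,2W)/\partial u|=\Lambda^{3/2}/(m_1m_2m_3)^2$ and $dX\,dZ=\Lambda\,d\ell\,d\bar\ell/(m_1m_2)^2$. Hence $d^3u\,\delta(1-2W+XZ)=m_3^2\,d\ell\,d\bar\ell/\sqrt\Lambda$.

Positivity of the $u_k$ leaves two rectangles in the unit square. On $\ell<x_+$, $\bar\ell>x_-$ we have $W>1$, and on $\ell>x_+$, $\bar\ell<x_-$ we have $W<1$. The integrand of (A.1) factorizes on each rectangle, and the two contributions are the two terms of (1.1).

**One massless leg.** Take $\epsilon_1=\epsilon_3=-\epsilon_2$ and $\kappa>0$. Momentum conservation confines $\hat p_1$ to the horosphere $-2m_1Q_3\cdot\hat p_1=\kappa$, on which the integral is Gaussian:

$$\Phi=\frac{4\pi}{m_1m_2(m_1u_1+m_2u_2)}\exp\left[-\frac{\kappa u_3}{2(m_1u_1+m_2u_2)}-\frac{m_2u_1+m_1u_2}{2\kappa}\right],$$

in agreement with (4.6). The integral $M=\frac12\int d^3u\,u^{\beta-1}\Phi$ converges absolutely in the same region as before, and polynomial insertions again only shift that region. Integrating over $u_3$ gives $\Gamma(\beta_3)$, and integrating over the common scale of $u_1,u_2$ gives $\Gamma(B-1)$. What remains is Euler's integral for ${}_2F_1(1-\beta_3,\beta_2;\Delta_3;-\kappa/m_1^2)$. Euler's transformation brings the result to the form (4.7).

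## Appendix B Solving the shift relations for three massive legs

Here the positive masses and the signs $\epsilon_i$ are arbitrary, subject to $\Lambda\neq0$.

**Upper bound.** Write $C=\Gamma(B-1)\prod_i[\Gamma(\beta_i)/\Gamma(\Delta_i)]\,I$, and let $\nu_i=\Delta_i-1$ and $T_i=e^{\partial_{\Delta_i}}$. Centered at a common point, the relations (4.1) become

$$\mu_i(T_i-T_i^{-1})I=2\nu_iI',\qquad \sum_i\mu_iT_i^{-1}I=-\Big(\sum_i\nu_i\Big)I',$$

where the last equation defines $I'$. Consequently $\sum_i\mu_iT_i^{\varsigma_i}I=(\sum_i\varsigma_i\nu_i)I'$ for all signs $\varsigma_i$.

Consider a generic lattice $\Delta^0+\mathbb Z^3$, with $I$ on the even sites and the equations centered on the odd sites. The even sites form the lattice $\beta^0+\mathbb Z^3$. Three neighbors of an odd site, one along each axis, determine $I'$ and hence all six neighbors. The values at the four even vertices of a unit cube therefore determine those on every face-adjacent cube, and by induction all values. The lattice solutions have dimension at most four.

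**Four solutions.** Put $y=m_3(1,0,x_+)$ and $\bar y=m_3(1,0,x_-)$, so that $y_{ij}\bar y_{ij}=m_k^2$. Let $f_1(y)$ and $f_2(y)$ be the integrals $\int d\ell\prod_k(\ell-y_k)^{\gamma_k}$ from $y_2$ to $y_3$ and from $y_3$ to $y_1$, continued meromorphically in $\beta$. Up to exponential factors they are $\psi_1(x_+)$ and $\psi_2(x_+)$. With fixed branches, we claim that

$$C_{ab}=\frac{\Gamma(B-1)^2}{\prod_i\Gamma(\Delta_i)}\prod_k(-\mu_i\mu_j)^{-\beta_k}\;f_a(y)\,f_b(\bar y),\qquad a,b\in\{1,2\},\tag{B.1}$$

are solutions. For either integral $f$, set $\alpha_2=y_{12}S_2^{-1}f$ and $\alpha_3=y_{13}S_3^{-1}f$. Integration by parts and the identity $y_{23}(\ell-y_1)=y_{13}(\ell-y_2)-y_{12}(\ell-y_3)$ give

$$\sum_k\gamma_kS_k^{-1}f=0,\qquad (B-2)f=\gamma_2\alpha_2+\gamma_3\alpha_3,\qquad y_{23}\,S_1S_2^{-1}S_3^{-1}f=\alpha_3-\alpha_2 .\tag{B.2}$$

With bars denoting the same quantities for $f_b(\bar y)$, equation (4.1) reduces to

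$$(\gamma_2\alpha_2+\gamma_3\alpha_3)(\gamma_2\bar\alpha_2+\gamma_3\bar\alpha_3)=(\gamma_2+\gamma_3)(\gamma_2\alpha_2\bar\alpha_2+\gamma_3\alpha_3\bar\alpha_3)-\gamma_2\gamma_3(\alpha_3-\alpha_2)(\bar\alpha_3-\bar\alpha_2),$$

which holds identically. The other two relations follow by symmetry.

**Independence.** The functions $\psi_1,\psi_2$ solve the same hypergeometric equation. Abel's formula and the limit $x\to0$ give their Wronskian:

$$\psi_1'\psi_2-\psi_1\psi_2'=\frac{\prod_k\Gamma(\beta_k)}{\Gamma(B-1)}\,x^{\Delta_1-2}(1-x)^{\Delta_2-2}.\tag{B.3}$$

Let $v_0=(B-2)(f_1,f_2)$ and $v_k=\gamma_kS_k^{-1}(f_1,f_2)$. By (B.2), $v_1=-v_2-v_3$ and $v_0=y_{12}v_2+y_{13}v_3$. Since $v_3=-\partial_{y_3}(f_1,f_2)$, equation (B.3) shows that $v_2$ and $v_3$ are independent for generic $\beta$.

Up to non-zero factors, the values of (B.1) at $\beta$ and at its three backward shifts are the four tensors $v_n\otimes\bar v_n$, $n=0,\dots,3$. In the basis built from $v_2,v_3$ and $\bar v_2,\bar v_3$, their determinant is $\pm(y_{12}\bar y_{13}-y_{13}\bar y_{12})=\pm\sqrt\Lambda\neq0$. The four solutions therefore form a basis on every generic lattice.

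Any meromorphic solution can thus be written as

$$C=\sum_{a,b}c_{ab}(\beta)\,C_{ab}.$$

The $c_{ab}$ are meromorphic by Cramer's rule. They are constant on each generic lattice, and hence have period one in each $\beta_k$. Conversely, any such coefficients give a solution, because (4.1) shifts $\beta$ only by integers.
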